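\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\BR}{\mathbb{R}}
\renewcommand{\L}{\mathcal{L}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Addresses in linear IFS with overlaps]
{Addresses in linear iterated function systems\\ with overlaps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider finitely many homotheties of $\BR^d$ with a common ratio
$\la\in(0,1)$. Sidorov proved that if their attractor has no holes and
two of its pieces overlap properly, then all of its points outside a
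set of Hausdorff dimension less than $d$ have $2^{\aleph_0}$ addresses.

We give a short self-contained proof. The porosity argument of the
earlier proofs is replaced by one inclusion: a neighbourhood of the set
of uniqueness is covered by a fixed number of translates of its outer
layer. The same proof works for affine maps with a common linear part,
whose set of uniqueness need not be porous.
\end{abstract}

\maketitle

\section{Known results: an overview}\label{sec:overview}

The prototype for our subject is the pair of maps $x\mapsto\la x$ and
$x\mapsto\la x+1-\la$ with $\la\in(1/2,1)$. It represents each
$x\in[0,1]$ as $(1-\la)\sum_{n\ge1}i_n\la^{n-1}$ with $i_n\in\{0,1\}$.
There is a continuum of such representations for every $x\in(0,1)$ if
$\la>(\sqrt5-1)/2$ (Erd\H os, Jo\'o and Komornik \cite{EJK}), and for
almost every $x$ whatever the value of $\la\in(1/2,1)$ (Sidorov
\cite{Sid03}).

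In \cite{Sid07} Sidorov carried both results over to $\BR^d$. Take
distinct points $p_0,\dots,p_{m-1}\in\BR^d$ whose convex hull $\Om$ has
dimension $d$, take $\la\in(0,1)$, and put
\[
f_j(x)=\la x+(1-\la)p_j,\qquad j=0,\dots,m-1.
\]
The {\em attractor} of this iterated function system (IFS) is the
nonempty compact set $S\subset\Om$ with $S=\bigcup_jf_j(S)$. It has
{\em no holes} if $S=\Om$. A sequence $(i_1,i_2,\dots)$ is an
{\em address} of $x$ if $f_{i_1}\dots f_{i_n}(0)\to x$, and $S$ consists
of the points that have an address. Let $U\subset S$ be the set of
points with exactly one address (the {\em set of uniqueness}), and
$V\subset S$ the set of points with fewer than $2^{\aleph_0}$. We write
$\L_d$ for Lebesgue measure and $\dim_H$ for Hausdorff dimension. The
main theorem of \cite{Sid07} is the following.

\begin{thm}\cite[Theorem~3.5]{Sid07}\label{thm:sid}
Suppose that $S=\Om$ and that, for some $i$ and $k$, the interior of
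$f_i(\Om)$ contains a vertex of $f_k(\Om)$. Then $\L_d$-almost every
point of $\Om$ has $2^{\aleph_0}$ addresses, and $\dim_HV<d$.
\end{thm}

Its proof in \cite{Sid07} has three steps.
\begin{enumerate}
\item A branching argument reduces the problem to showing that
$\dim_HU<d$.
\item The set $U$ is {\em porous}: each cube that meets it contains a
cube of comparable size that does not. For this one fits a small copy
of $\Om$ into the given cube by a stopping rule and compares volumes.
\item A count of mesh cubes shows that porous sets have dimension less
than $d$.
\end{enumerate}
The closest later work, and the simplest earlier proof we know, is due
to Baker \cite[Theorem~1.3]{Bak}. He allows holes and unequal ratios,
and asks only that some $f_i(S)\cap f_k(S)$ with $i\ne k$ have nonempty
interior. He quotes (1) and (3) from \cite{Sid07} and shortens (2),
which then consists of a case distinction, the stopping rule and the
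volume comparison. He also derives the almost-everywhere statement from
the Lebesgue density theorem, but that argument gives no bound on the
dimension.

Our aim is to replace (2) and (3) by the single inclusion in
Lemma~\ref{lem:key}, from which the dimension bound follows on taking
volumes. No cubes, meshes, stopping rules or cases occur. What makes
this possible is that all compositions of $n$ of the maps have the same
linear part, so one finite set of translations serves them all at once,
however much their images overlap.

We keep Sidorov's step (1), and the observation, used in both
\cite{Sid07} and \cite{Bak}, that the images of an overlap miss $U$.
Both are proved below. Bounding a dimension by comparing a neighbourhood
with its outer layer is a familiar device in the theory of porous sets;
cf.\ \cite{MV,JJKRRS}. What we believe to be new is the way this
comparison is obtained.

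Section~\ref{sec:ae} contains the whole proof of Theorem~\ref{thm:sid}.
The other two sections are complements. Section~\ref{sec:every} gives a
short proof of Sidorov's analogue of the Erd\H os--Jo\'o--Komornik
theorem, and Section~\ref{sec:affine} shows that our argument applies to
systems for which (2) is false.

\section{Multidimensional case: almost every point}\label{sec:ae}

For a word $w=i_1\dots i_n$ of length $n\ge0$ put
$f_w=f_{i_1}\dots f_{i_n}$. Then
\begin{equation}\label{eq:lin}
f_w(x+y)=f_w(x)+\la^ny,
\end{equation}
and writing $w$ in front of an address of $x$ gives an address of
$f_w(x)$. We begin with the branching argument of
\cite[Lemma~3.1]{Sid07}.

\begin{lemma}\label{lem:branch}
We have $V\subset\bigcup_wf_w(U)$, the union being over all finite
words.
\end{lemma}

\begin{proof}
Let $x\in S$ lie in no $f_w(U)$. Whenever $x\in f_w(S)$, the point
$f_w^{-1}(x)$ has at least two addresses, so $w$ has two distinct
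extensions $w',w''$ of equal length with
$x\in f_{w'}(S)\cap f_{w''}(S)$. Starting from the empty word and
repeating this, we get a binary tree whose $2^{\aleph_0}$ infinite
branches are distinct addresses of $x$.
\end{proof}

Now suppose that $O=f_i(S)\cap f_k(S)$ has nonempty interior for some
$i\ne k$. A point of $O$ has an address starting with $i$ and another
starting with $k$, so
\begin{equation}\label{eq:miss}
f_w(O)\cap U=\emptyset\quad\text{for every word }w.
\end{equation}
Let $B$ be an open ball centred at $0$ with $S-S\subset B$. Choose a
small ball $H\subset O$ and an integer $\ell\ge1$, and then a finite set
$T$ of $L\ge2$ vectors, such that
\[
H+\la^\ell B\subset O\qquad\text{and}\qquad S+B\subset H+T.
\]
Put $N_n=U+\la^nB$. These neighbourhoods of $U$ are open and bounded,
and they decrease with $n$.

\begin{lemma}\label{lem:key}
For every $n\ge0$,
\[
N_n\subset(N_n\setminus N_{n+\ell})+\la^nT.
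\]
\end{lemma}

\begin{proof}
Let $x=u+\la^nb$ with $u\in U$ and $b\in B$. Write $u=f_w(s)$ with $w$
of length $n$ and $s\in S$, and write $s+b=h+t$ with $h\in H$ and
$t\in T$. By (\ref{eq:lin}), $x=f_w(h)+\la^nt$. The point
$f_w(h)=u+\la^n(h-s)$ lies in $N_n$. It does not lie in $N_{n+\ell}$,
because the ball
\[
f_w(h)+\la^{n+\ell}B=f_w(h+\la^\ell B)\subset f_w(O)
\]
misses $U$ by (\ref{eq:miss}).
\end{proof}

\begin{thm}\label{thm:main}
If $f_i(S)\cap f_k(S)$ has nonempty interior for some $i\ne k$, then
$\dim_HV<d$. In particular, $\L_d(V)=0$.
\end{thm}

\begin{proof}
Taking volumes in Lemma~\ref{lem:key} gives
$\L_d(N_n)\le L\,\bigl(\L_d(N_n)-\L_d(N_{n+\ell})\bigr)$, that is,
\begin{equation}\label{eq:decay}
\L_d(N_{n+\ell})\le(1-1/L)\,\L_d(N_n).
\end{equation}
Define $\e>0$ by $\la^{\ell\e}=1-1/L$. Then
\begin{equation}\label{eq:mink}
\L_d(U+rB)\le r^\e\L_d(N_0)
\end{equation}
for $r=\la^\ell,\la^{2\ell},\dots$. So a maximal disjoint family of
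balls $u+rB$ with $u\in U$ has at most $\mathrm{const}\cdot r^{\e-d}$
members, and the doubled balls cover $U$. Hence $\dim_HU\le d-\e$, and
$\dim_HV\le d-\e$ by Lemma~\ref{lem:branch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sid}]
A vertex of $f_k(\Om)$ is not an interior point of $f_k(\Om)$, but it is
a limit of such points. Hence $i\ne k$, and the interiors of $f_i(\Om)$
and $f_k(\Om)$ meet. As $S=\Om$, Theorem~\ref{thm:main} applies.
\end{proof}

\section{Multidimensional case: every point}\label{sec:every}

By \cite[Theorem~2.7]{Sid07}, if $\la$ is close enough to 1, then there
are no holes and $V$ contains only vertices of $\Om$. We prove this with
a threshold that depends on $d$ alone. As in \cite{Sid07}, we apply
inverse maps until a choice appears. Barycentric weights were used for
these systems in \cite{BMS}, and Carath\'eodory's theorem was used to
rule out holes in \cite{BK}.

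\begin{thm}\label{thm:every}
If $\la^2>d(1-\la)$, then $S=\Om$, and every point of $\Om$ other than a
vertex has $2^{\aleph_0}$ addresses.
\end{thm}

\begin{proof}
Each vertex is fixed by some $f_j$, so it lies in $S$. By
Carath\'eodory's theorem, any other $x\in\Om$ is a convex combination
$\sum t_jp_j$, with positive weights, of at least two and at most $d+1$
vertices. Call $j$ {\em available} if $t_j>1-\la$. In that case
$f_j^{-1}(x)$ is a convex combination of the same vertices, again with
positive weights: $t_j$ becomes $(t_j-1+\la)/\la$ and the other weights
are divided by $\la$. Call this operation a {\em move}.

The hypothesis gives $1-\la<1/(d+1)$, so some index is always available.
Every infinite sequence of moves is an address of $x$, since
$x\in f_w(\Om)$ for each of its prefixes $w$. Thus $S=\Om$.

If only $j$ is available, then after the move the other weights add up
to at most $d(1-\la)/\la<\la$, so $j$ is still available. Those weights
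grow geometrically as the move is repeated, so we reach a position with
two available indices. Every finite sequence of moves therefore leads to
a further choice, which gives $2^{\aleph_0}$ addresses.
\end{proof}

\begin{rmk}
For $d=1$ the hypothesis reads $\la>(\sqrt5-1)/2$, which is the
condition of \cite{EJK}.
\end{rmk}

\section{Self-affine case: an extension and an example}
\label{sec:affine}

Let $A$ be an invertible real $d\times d$ matrix of spectral radius less
than 1, and now put $f_j(x)=Ax+q_j$ with $q_0,\dots,q_{m-1}\in\BR^d$.
Define $S$, $U$ and $V$ as before.

\begin{prop}\label{prop:affine}
Theorem~\ref{thm:main} holds for these maps.
\end{prop}

\begin{proof}
Take all balls in a norm for which $\|A\|<1$, and replace $\la$ by $A$
in Section~\ref{sec:ae}, so that $N_n=U+A^nB$. Everything up to and
including (\ref{eq:decay}) is unchanged. Put
$\sigma=\|A^{-1}\|^{-1}\in(0,1)$. Since $\sigma^nB\subset A^nB$, we get
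(\ref{eq:mink}) for $r=\sigma^\ell,\sigma^{2\ell},\dots$, with $\e$
defined by $\sigma^{\ell\e}=1-1/L$. The proof ends as before.
\end{proof}

\begin{rmk}
The overlap hypothesis holds whenever $S$ has nonempty interior $G$ and
$m|\det A|>1$, since the open sets $f_j(G)\subset G$ then have too much
volume to be disjoint. Hare and Sidorov \cite{HS} proved that for
$d\ge2$ the attractor of the two maps $Ax\pm q$ has nonempty interior if
$q$ is a cyclic vector for $A$ and $|\det A|\ge2^{-1/d}$. Hence
$\dim_HV<d$ for all these systems.
\end{rmk}

Finally, we show that step (2) of the earlier proofs can fail in this
setting.

\begin{example}
Consider the seven maps
\[
(x,y)\mapsto\Bigl(\frac{x+a}2,\frac{y+b}3\Bigr),\qquad
(a,b)\in\bigl(\{0,1\}\times\{0,1,2\}\bigr)\cup\{(0,\tfrac12)\}.
\]
Here $S=[0,1]^2$. Six of its images tile it, and the seventh,
$R=[0,\frac12]\times[\frac16,\frac12]$, overlaps two of the tiles in
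sets with nonempty interior. So $\dim_HV<2$ by
Proposition~\ref{prop:affine}.

Let $x,y\in(0,1)$ be irrational, with binary digits $(a_n)$ and ternary
digits $(b_n)$ respectively, and suppose that for each $n$ we have
$a_n=1$ or $b_n=2$. Then $(x,y)$ lies in exactly one tile and not in
$R$, so the first symbol of its address is forced. Shifting the digits
preserves these assumptions, so $(x,y)\in U$.

Any point of the strip $[1-2^{-n},1]\times[0,1]$ has expansions with
$a_1=\dots=a_n=1$. Keep $a_1,\dots,a_{2n}$ and $b_1,\dots,b_n$, put
$b_{n+1}=\dots=b_{2n}=2$, and continue with a sequence of the pairs
$(0,2)$ and $(1,0)$ that is not eventually periodic. This gives a point
of $U$ and changes each coordinate by at most $3^{-n}$. Thus the strip
contains squares of side $2^{-n}$, while every closed axis-parallel
square of side $2\cdot3^{-n}$ in it meets $U$. As $n$ is arbitrary, $U$
is not porous.
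\end{example}

\end{document}
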